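\documentclass[12pt]{article}

\usepackage{fullpage,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

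\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The petit topos of a scheme \\ and Lawvere's conjecture on dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lawvere conjectured that the levels to which a space belongs depend only on its petit topos. In algebraic geometry this is a reconstruction problem. We prove that a reduced scheme of finite type over any field, with all components of dimension at least two, is determined as a scheme by its petit topos, and even by its lattice of closed subschemes. Over uncountable fields nilpotents may be allowed, provided all associated components have dimension at least three. For varieties of dimension at least two the conjecture follows over prime fields, and up to a field automorphism over algebraically closed fields. Neither the automorphism nor the exclusion of curves can be avoided.
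\end{abstract}

\tableofcontents

\section{Introduction}
\label{SecIntro}

In \cite[Section~II]{Lawvere91} Lawvere conjectures that the dimension of an object in a `gros' topos can be read from a `petit' topos attached to that object. Menni \cite{Menni24} proves a variant for combinatorial spaces, such as strongly regular simplicial sets, and points to classical algebraic geometry as a further case to be studied. That case is the subject of this paper. We begin by recalling enough of both references to state the result.

A {\em level} of a topos is an essential subtopos $l$. An object $X$ {\em belongs} to $l$ if the counit ${l_! l^* X \rightarrow X}$ is an iso. Lawvere takes the class of levels to which $X$ belongs as its dimension. His conjecture is that, under suitable hypotheses, objects with equivalent petit toposes belong to the same levels.

The gros toposes for which he poses the question are the Gaeta toposes. Fix a field $k$, and let $\calC$ be the category of connected affine schemes of finite type over $k$. The {\em Gaeta topos of $k$} is the presheaf topos $\Psh{\calC}$; see \cite{LevelEpsilon}. Every scheme $X$ of finite type over $k$ is an object of $\Psh{\calC}$, and the objects of ${\calC/X}$ are called the {\em figures} of $X$. There are two candidates for the petit topos of $X$, both of them levels of ${\Psh{\calC}/X}$.
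\begin{itemize}
\item Lawvere's $\rmP X$ is a topos in which every object is a quotient of a decidable one. We take it to be the topos of presheaves on the decidable (that is, unramified) figures of $X$. All our statements about $\rmP X$ refer to this definition.
\item Menni's étendue $\rmD X$ is the topos of presheaves on the {\em minimal} figures of $X$. These are the objects of ${\calC/X}$ out of which every map is monic.
\end{itemize}

The Gaeta topos has many more levels than the topos of simplicial sets. Two connected affine schemes belong to the same levels only if they are isomorphic (Lemma~\ref{LemSameLevels}). So the conjecture asks for much more than equality of Krull dimensions. It asks that the petit topos, given without any structure sheaf, determine the scheme.

We show that it does, under either of the following hypotheses.
\begin{itemize}
\item[(A)] $X$ is reduced, and its irreducible components have dimension at least $2$.
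\item[(B)] $k$ is uncountable, and all the associated components of $X$, irreducible or embedded, have dimension at least $3$.
\end{itemize}
More precisely, Theorem~\ref{ThmMain} says that if $X$ satisfies (A) or (B) then, for every $Y$ of finite type over $k$,
\[ \rmP X \simeq \rmP Y \quad\Longleftrightarrow\quad \rmD X \simeq \rmD Y \quad\Longleftrightarrow\quad X \cong Y \text{ as schemes}, \]
and that these conditions hold exactly when $X$ and $Y$ have isomorphic lattices of closed subschemes. Thus the only thing the petit topos forgets is the structure map to ${\Spec k}$. For instance, a finitely generated domain of dimension at least $2$ over any field is determined, among finitely generated algebras, by its lattice of ideals.

Under (A), Lawvere's conjecture follows exactly as he stated it when $k$ is a prime field. When $k$ is algebraically closed and $X$ is connected, it follows up to the action of ${\Aut k}$ on levels. Over $\bbC$ we show that this action cannot be ignored, and that for curves even the weaker statement is false.

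The closest earlier reconstruction theorems start from the Zariski topological space. Kollár, Lieblich, Olsson and Sawin \cite{KLOS} recover from it a normal projective variety of characteristic zero, in dimension at least $2$ over uncountable fields and in higher dimensions over other fields. Castle and O'Gorman \cite{CO} treat quasi-projective varieties of dimension at least $2$ over uncountable algebraically closed fields, up to normalization and purely inseparable maps. Such restrictions are inherent in the problem: the topology sees neither cusps nor nilpotents, and all irreducible affine surfaces over finite fields are homeomorphic \cite{Wiegand}. Our invariant is finer, so our theorem does not imply theirs. In return we obtain an actual isomorphism and, under (A), we assume nothing about the field, the singularities, projectivity or even separatedness. Schemes have also been recovered from the whole category of schemes over them, which is a gros site \cite{Mochizuki, vDdB}, and, over suitable finitely generated fields, from the étale topos \cite{Voevodsky, CHW}.

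Like \cite{BT, KLOS}, we use the fundamental theorem of projective geometry. Those works apply it to function fields and linear systems. We apply the version for rings in \cite{OS} to subquotients of a local ring.

In Section~\ref{SecFigures} we reduce both petit toposes to the poset of monic figures. In Section~\ref{SecLocal} we show that a complete local ring of depth at least $2$ is determined by its lattice of ideals. An equivalence of petit toposes therefore gives isomorphisms of completed local rings (Section~\ref{SecFormal}), and the real difficulty is to prove that these are algebraic. The key step is in Section~\ref{SecNorms}, where we show that they have algebraic norms. Algebraicity is deduced for Cohen--Macaulay schemes in Section~\ref{SecBranches} under (A), and by a different argument in Section~\ref{SecNilpotents} under (B). The main theorem is proved in Section~\ref{SecReconstruction} and applied to levels in Section~\ref{SecLevels}.

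A few conventions are in order. All schemes are of finite type over $k$, but isomorphisms of rings or schemes are not assumed to respect $k$ unless we say so. We write ${\Id A}$ for the lattice of ideals of a ring $A$. The maximal ideals of local rings $A$ and $B$ are $\fm$ and $\fn$. We use freely that finitely generated $k$-algebras are excellent \cite[7.8.3]{EGA}.

\section{Monic and decidable figures}
\label{SecFigures}

Let $\calM_X$ be the poset of figures ${W \rightarrow X}$ that are monomorphisms of schemes.

\begin{lemma}\label{LemMinimal}
A figure of a scheme $X$ is minimal if and only if it is monic. Hence ${\rmD X = \Psh{\calM_X}}$.
\end{lemma}
\begin{proof}
Monic figures are clearly minimal. If ${W \rightarrow X}$ is not monic then its fibre over some closed point $x$ is neither empty nor ${\Spec \kappa(x)}$. So that fibre contains a finite closed subscheme $F$ of degree at least $2$ over $\kappa(x)$. The subalgebra ${\calO(W) \times_{\calO(F)} \kappa(x)}$ of $\calO(W)$ has finite codimension, so it is finitely generated. Its spectrum $W'$ is the pushout of ${W \leftarrow F \rightarrow \Spec\kappa(x)}$ \cite[Théorème~5.1]{Ferrand}. The figure therefore factors through ${W \rightarrow W'}$, which is not monic.
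\end{proof}

Let $\calU_X$ be the full subcategory of ${\calC/X}$ determined by the unramified figures, so that ${\rmP X = \Psh{\calU_X}}$. The diagonal of an unramified figure is open and closed, and figures are connected. It follows that every map in $\calU_X$ is epic.

\begin{lemma}\label{LemPimpliesD}
If ${\rmP X \simeq \rmP Y}$ then ${\rmD X \simeq \rmD Y}$. The latter holds if and only if ${\calM_X \cong \calM_Y}$.
\end{lemma}
\begin{proof}
The only idempotents in $\calU_X$ and $\calM_X$ are identities, so these sites are determined by their presheaf toposes. It remains to recognize $\calM_X$ inside $\calU_X$. A monic figure is unramified and receives at most one map from each object. If $W$ is unramified but not monic, choose a closed point $z$ of ${W \times_X W}$ off the diagonal. Then ${\Spec \kappa(z) \rightarrow X}$ is an unramified figure with two different maps to $W$.
\end{proof}

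\begin{remark}
For simplicial sets, $\rmD X$ is the largest level of the slice that is an étendue \cite{Menni24}. Here there may be no largest one. Let $X$ be connected and affine, with a connected étale double cover $W$. Each of the figures $X$ and $W$ spans a full subcategory whose maps are monic, but together they do not. So, by \cite[C5.2.4]{Elephant}, the two corresponding levels are étendues that lie in no common étendue.
\end{remark}

\section{Ideals of local rings}
\label{SecLocal}

The following computation of a cross-ratio will be used several times. Its hypothesis on $x, y$ holds for any regular sequence in the Jacobson radical.

\begin{lemma}\label{LemCross}
Let ${\fq = (x,y)}$ be an ideal in the Jacobson radical of a ring $T$, and assume that ${\fq/\fq^2}$ is free over ${T/\fq}$ with basis $x, y$. Let ${a \in T}$ and let ${z_1, z_2, z_3, z_4}$ be unit multiples of ${x,\ y,\ x+y,\ x+ay}$ respectively. If
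\[ z_3 = \alpha z_1 + \beta z_2 \qquad\text{and}\qquad z_4 = \gamma z_1 + \delta z_2 \]
then ${\alpha, \beta, \gamma}$ are units and ${a \equiv \alpha\delta/(\beta\gamma) \pmod{\fq}}$.
\end{lemma}
\begin{proof}
Let ${u_1, \ldots, u_4}$ be the four units. Comparing coefficients modulo $\fq$ gives
\[ u_3 \equiv \alpha u_1 \equiv \beta u_2, \qquad u_4 \equiv \gamma u_1, \qquad u_4 a \equiv \delta u_2 . \qedhere \]
\end{proof}

\begin{corollary}\label{CorRigid}
Let $T$ be local and let ${\rho, \rho' : A \rightarrow T}$ be ring maps with ${\rho(z)T = \rho'(z)T}$ for all ${z \in A}$.
\begin{enumerate}
\item If ${\fq = (\rho x, \rho y)}$ is as in Lemma~\ref{LemCross} then ${\rho \equiv \rho' \pmod{\fq}}$.
\item If $T$ is Noetherian and ${\rho(A)}$ contains a $T$-regular sequence of length $2$ then ${\rho = \rho'}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In a local ring, two generators of a principal ideal differ by a unit. So we may apply Lemma~\ref{LemCross} to the images of ${x, y, x+y, x+ay}$ under $\rho'$, with ${\alpha = \beta = \gamma = 1}$ and ${\delta = \rho' a}$. For the second item, replace $x, y$ by their powers.
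\end{proof}

For the rest of the section, $A$ and $B$ are Noetherian local rings and ${\phi : \Id A \rightarrow \Id B}$ is a lattice isomorphism.

\begin{lemma}\label{LemInvariants}
The map $\phi$ preserves principal ideals, dimensions of quotients, prime ideals and radical ideals. If ${x_1, \ldots, x_r}$ is a regular sequence and $x_i'$ generates ${\phi(x_i A)}$, then ${x_1', \ldots, x_r'}$ is regular. In particular, $A$ and $B$ have the same depth.
\end{lemma}
\begin{proof}
By Nakayama's lemma, a finite module is cyclic if and only if it is not the sum of two proper submodules. The dimension of ${A/I}$ is the least number of proper principal ideals whose sum with $I$ has finite colength. A proper ideal $\fp$ is prime if and only if ${\dim A/I < \dim A/\fp}$ for every proper ${I \supsetneq \fp}$. Radical ideals are the meets of primes. The associated primes of ${A/I}$ are the radicals of the terms in an irredundant decomposition of $I$ into meet-irreducible ideals. Finally, $x$ is a nonzerodivisor on ${A/I}$ if and only if $xA$ lies in none of these primes.
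\end{proof}

\begin{lemma}\label{LemProducts}
If $A$ has depth at least $2$ then ${\phi(IJ) = \phi(I)\phi(J)}$ for all ideals $I, J$.
\end{lemma}
\begin{proof}
If $x, z$ is a regular sequence then ${xzA = xA \cap zA}$, and the same holds in $B$. So ${\phi(xzA) = \phi(xA)\phi(zA)}$.

By prime avoidance, an $\fm$-primary ideal is generated by those of its elements that lie outside any given finite set of non-maximal primes. Hence, if $I$ and $J$ are $\fm$-primary, $I$ is generated by nonzerodivisors $x$ and, for each such $x$, $J$ is generated by elements $z$ with $x, z$ regular. This proves the claim for such ideals. In particular, ${\phi(\fm^m) = \fn^m}$.

For arbitrary proper ideals, apply $\phi$ to ${IJ + \fm^m = (I + \fm^m)(J + \fm^m) + \fm^m}$ and use Krull's intersection theorem.
\end{proof}

We need the theorem of Ojanguren and Sridharan \cite{OS}, which says the following. Let $M$ and $M'$ be free modules of finite rank at least $3$ over commutative rings $S$ and $S'$. Consider a bijection between their sets of free direct summands of rank one that preserves and reflects the relation ${p_1 \subseteq p_2 + p_3}$. Then it is induced by a bijection ${M \rightarrow M'}$ that is semilinear for some ring isomorphism ${S \rightarrow S'}$.

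\begin{proposition}\label{PropLocal}
If $A$ and $B$ are complete and of depth at least $2$, then there is a unique ring isomorphism ${\sigma : A \rightarrow B}$ such that ${\sigma(I) = \phi(I)}$ for every ideal $I$.
\end{proposition}
\begin{proof}
Uniqueness is Corollary~\ref{CorRigid}. For existence, let $\fq$ be generated by a regular sequence $x, y$. Then ${\fq' = \phi(\fq)}$ is also generated by a regular sequence of length $2$. The modules ${M = \fq^2/\fq^3}$ and ${M' = \fq'^2/\fq'^3}$ are free of rank $3$ over ${A/\fq}$ and ${B/\fq'}$. By Lemma~\ref{LemProducts}, $\phi$ induces an isomorphism between their lattices of submodules, and it sends $JM$ to ${\phi(J)M'}$ for ${J \supseteq \fq}$.

The free summands of rank one are the cyclic submodules not contained in ${\fm M}$, so $\phi$ preserves them. Therefore $\phi$ agrees on them with a bijection ${\Phi : M \rightarrow M'}$ that is semilinear for some ${\sigma_\fq : A/\fq \cong B/\fq'}$. Let $e$ be part of a basis of $M$ and let ${J \supseteq \fq}$ be proper. The submodule ${Ae + JM}$ is the sum of the summands ${A(e+v)}$ with ${v \in JM}$. Hence
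\[ B\,\Phi(e) + \phi(J)M' = B\,\Phi(e) + \sigma_\fq(J/\fq)M' . \]
Reducing modulo $\Phi(e)$ we see that $\sigma_\fq$ induces $\phi$ on the ideals that contain $\fq$.

Apply this to ${\fq_m = (x^{2^m}, y^{2^m})}$ and call the resulting isomorphism $\sigma_m$. If ${l > m}$ then ${\fq_l \subseteq \fq_m^2}$. So $\sigma_l$ gives a map ${A \rightarrow B/\phi(\fq_m)^2}$ that sends each ideal $I$ onto the image of $\phi(I)$. It sends the two generators of $\fq_m$ to a basis of ${\phi(\fq_m)/\phi(\fq_m)^2}$. By Corollary~\ref{CorRigid}, all the $\sigma_l$ with ${l > m}$ agree modulo ${\phi(\fq_m) \subseteq \fn^{2^m}}$. They thus define compatible isomorphisms ${A/\fm^{2^m} \cong B/\fn^{2^m}}$. The limit $\sigma$ satisfies ${\sigma(I) + \fn^m = \phi(I) + \fn^m}$ for all $m$, so ${\sigma(I) = \phi(I)}$.
\end{proof}

\section{Formal correspondences}
\label{SecFormal}

A monomorphism of schemes ${W \rightarrow X}$ is unramified and has trivial residue extensions, so it induces surjections of completed local rings. For a closed point $p$ of $X$, let ${I_p(W) \subseteq \widehat{\calO}_{X,p}}$ be the kernel of that surjection, or the unit ideal if $p$ is not in the image of $W$. A closed subscheme $Z$ is determined by the family ${(I_p(Z))_p}$.

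\begin{definition}
A {\em formal correspondence} $\phi$ from $X$ to $Y$ consists of a bijection ${p \mapsto p'}$ between their closed points, together with lattice isomorphisms
\[ \phi_p : \Id \widehat{\calO}_{X,p} \rightarrow \Id \widehat{\calO}_{Y,p'} , \]
such that a family of ideals ${(I_p)_p}$ comes from a closed subscheme of $X$ if and only if ${(\phi_p I_p)_p}$ comes from a closed subscheme of $Y$.
\end{definition}

Such a $\phi$ induces an isomorphism between the lattices of closed subschemes, and a homeomorphism. We denote both by $\phi$.

\begin{lemma}\label{LemFormal}
Let $\phi$ be a formal correspondence from $X$ to $Y$.
\begin{enumerate}
\item It restricts to a formal correspondence from $Z$ to $\phi Z$, for every open or closed subscheme $Z$.
\item It induces isomorphisms ${\Id \calO_{X,p} \cong \Id \calO_{Y,p'}}$, and so it preserves locally principal closed subschemes.
\item It preserves Krull dimension, reducedness, the Cohen--Macaulay locus and the absence of embedded points.
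\item The affine opens $U$ such that $\phi U$ is affine cover $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Closed subschemes of an open subscheme, or of ${\Spec \calO_{X,p}}$, extend to $X$. Together with Lemma~\ref{LemInvariants} this gives the first three items, once we note that a scheme has no embedded points exactly when no proper closed subscheme contains a dense open subscheme.

For the last item, choose affine opens ${V \ni p'}$ and ${U_0 \ni p}$ with ${\phi U_0 \subseteq V}$. Then choose a principal open ${V_b \ni p'}$ of $V$ inside ${\phi U_0}$. The open ${\phi^{-1} V_b}$ is the complement in $U_0$ of a locally principal closed subscheme, so it is affine.
\end{proof}

\begin{proposition}\label{PropFormal}
An isomorphism ${\calM_X \cong \calM_Y}$ induces a formal correspondence from $X$ to $Y$. So does an isomorphism between the lattices of closed subschemes.
\end{proposition}
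\begin{proof}
Call the isomorphism $\phi$. In either poset the minimal non-empty elements are the closed points. The elements above exactly one closed point $p$ are the finite subschemes supported at $p$; for figures, this is because a finite monomorphism is a closed immersion. So we get a bijection ${p \mapsto p'}$ and an isomorphism between the lattices of ideals of finite colength in ${\widehat{\calO}_{X,p}}$ and ${\widehat{\calO}_{Y,p'}}$.

The ideals $I$ of a complete local ring correspond bijectively to the filters of ideals of finite colength, by ${I \mapsto \{J \mid J \supseteq I\}}$. Indeed, if $I_m$ is the least member of a filter that contains $\fm^m$, then ${I_m = I_{m+1} + \fm^m}$ and ${I = \varprojlim I_m/\fm^m}$ has ${I + \fm^m = I_m}$. This yields the maps $\phi_p$. A finite subscheme at $p$ lies below $W$ exactly when its ideal contains ${I_p(W)}$, so
\[ \phi_p(I_p(W)) = I_{p'}(\phi W) \]
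for every $W$. This settles the case of closed subschemes.

Consider now monic figures. Such a figure $W$ is an open immersion if and only if each ${I_p(W)}$ is zero or the unit ideal. It is reduced if and only if each ${I_p(W)}$ is radical. So $\phi$ preserves both properties and, in particular, ${p \mapsto p'}$ is a homeomorphism. Let $U$ be a connected affine open of $X$ and let $Z$ be a connected closed subscheme of $U$. We claim that $\phi Z$ is a closed subscheme of $\phi U$.

Let $Z'$ be the reduced closed subscheme of $\phi U$ with the same closed points as $\phi Z$. The figure ${\phi(Z_{\mathrm{red}})}$ is reduced, so it lies below $Z'$. For the same reason ${\phi^{-1} Z' \leq Z_{\mathrm{red}}}$. Hence ${Z' = \phi(Z_{\mathrm{red}}) \leq \phi Z}$, and it follows that ${(\phi Z)_{\mathrm{red}} = Z'}$. So the monomorphism ${\phi Z \rightarrow \phi U}$ is finite, which proves the claim.

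An arbitrary closed subscheme of $U$ is a finite disjoint union of connected ones, and whether a family of ideals comes from a closed subscheme is a local question. By symmetry, we have a formal correspondence.
\end{proof}

Throughout the next three sections, $\phi$ is a formal correspondence from ${\Spec A}$ to ${\Spec B}$, and both schemes are irreducible and Cohen--Macaulay of dimension ${n \geq 2}$. For each maximal ideal ${\fn = \phi(\fm)}$ of $B$, Proposition~\ref{PropLocal} gives a map
\[ \sigma_\fn : A \rightarrow \widehat{A}_\fm \cong \widehat{B}_\fn \qquad\text{such that}\qquad \sigma_\fn(I)\widehat{B}_\fn = \phi(I)\widehat{B}_\fn \]
for every ideal $I$ of $A$.

\begin{definition}\label{DefAlgebraic}
We say that $\phi$ is {\em algebraic} if there is a ring isomorphism ${\theta : A \rightarrow B}$ such that every $\sigma_\fn$ is the composite of $\theta$ with ${B \rightarrow \widehat{B}_\fn}$.
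\end{definition}

In that case ${\theta(I) = \phi(I)}$ for all $I$. Our hypotheses will be symmetric in $A$ and $B$. So, to prove that $\phi$ is algebraic, it will be enough to show that each family ${(\sigma_\fn(a))_\fn}$ comes from an element of $B$.

\section{Norms}
\label{SecNorms}

Let ${R = k[t_1, \ldots, t_n] \subseteq B}$ be a Noether normalization. Since $B$ is Cohen--Macaulay, it is a finite projective $R$-module, say of rank $d$. For a maximal ideal $q$ of $R$ put
\[ \widehat{B}_q = B \otimes_R \widehat{R}_q = \prod_{\fn \supseteq q} \widehat{B}_\fn \]
and let ${\sigma_q : A \rightarrow \widehat{B}_q}$ have components $\sigma_\fn$. We write $N$ for the norm ${B \rightarrow R}$ and for its base changes. The passage from $B$ to $R$ is useful because $R$ has many quotients whose only units are the constants.

\begin{lemma}\label{LemPlain}
Every ideal ${\fz \subseteq R}$ of finite codimension contains infinitely many pairwise non-associate prime elements $g$ such that ${(R/g)^\times = k^\times}$.
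\end{lemma}
\begin{proof}
For every large $e$ there are monic polynomials $f_1, f_2$, of degrees $e$ and ${e+1}$, with ${f_1(t_1), f_2(t_2) \in \fz}$. Let ${g = f_1(t_1) - f_2(t_2)}$. Give $t_1$ weight ${e+1}$, give $t_2$ weight $e$, and give the other variables weight $1$. The associated graded ring of ${R/g}$ is ${R/(t_1^e - t_2^{e+1})}$. This is a domain whose part of degree zero is $k$. So ${R/g}$ is a domain and its units have degree zero.
\end{proof}

The next result is the heart of the paper.

\begin{proposition}\label{PropNorm}
Assume that $A$ and $B$ are domains. For every ${a \in A}$ there is a ${\nu(a) \in R}$ such that ${N(\sigma_q(a)) = \nu(a)}$ in $\widehat{R}_q$ for all maximal ideals $q$ of $R$.
\end{proposition}
\begin{proof}
Let ${a \neq 0}$. The ideal ${\phi(aA)}$ is non-zero and locally principal, so it has a generator $j$ in each semilocal ring $B_q$. The ideal of $R$ generated by the norms of the elements of ${\phi(aA)}$ is generated at $q$ by $N(j)$. Being locally principal, it has a generator ${n_a \neq 0}$. Since ${\sigma_q(a)}$ is a unit multiple of $j$,
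\[ N(\sigma_q(a)) = u_q(a)\, n_a \qquad\text{for a unique } u(a) = (u_q(a))_q \in \prod_q \widehat{R}_q^{\,\times} . \]
We must show that $u(a)$ is a constant.

For an ideal $\fz$ of $R$, write ${u \sim_\fz v}$ if there is a single ${\lambda \in k^\times}$ such that ${u_q \equiv \lambda v_q}$ modulo ${\fz\widehat{R}_q}$ for all $q$. The elements $n_{ab}$ and ${n_a n_b}$ generate the same ideal in every $\widehat{R}_q$, so they differ by a constant. Hence ${u(ab) \sim_0 u(a)u(b)}$.

For a prime element $g$ of $R$, let ${I_g = \phi^{-1}(gB)}$. Let $\Sigma_g$ be the finite set of primes $\fp$ of $A$ such that ${\phi(\fp)}$ lies over $gR$. The norm of an element of ${B \otimes_R R_{(g)}}$ is a unit exactly when the element is a unit. So ${g \nmid n_a}$ if and only if $a$ lies in no member of $\Sigma_g$.

\medskip\noindent{\em Claim.} Assume that ${(R/g)^\times = k^\times}$. If ${a, b \in A}$ are non-zero, ${a - b \in I_g}$ and ${g \nmid n_a}$, then ${u(a) \sim_{(g)} u(b)}$.

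\medskip
Indeed, ${\sigma_q(a) \equiv \sigma_q(b)}$ modulo $g$. Taking norms, ${u_q(a) n_a \equiv u_q(b) n_b}$ modulo $g$, for all $q$. By faithful flatness, $n_a$ and $n_b$ generate the same non-zero ideal of the domain ${R/g}$. So ${n_b \equiv \lambda n_a}$ for some ${\lambda \in k^\times}$. By flatness again, $n_a$ is a nonzerodivisor on ${\widehat{R}_q/g}$. Cancelling it proves the claim.

Now fix ${a \neq 0}$ and a proper ideal ${\fz \subseteq R}$ of finite codimension. Choose non-associate ${g_1, g_2 \in \fz}$ as in Lemma~\ref{LemPlain}, with ${g_1 \nmid n_a}$. The ideal $I_{g_1}$ is contained in every member of $\Sigma_{g_1}$ and in no member of $\Sigma_{g_2}$, and symmetrically. By prime avoidance there are
\[ h_1 \in I_{g_1} \setminus \textstyle\bigcup \Sigma_{g_2} \qquad\text{and}\qquad h_2 \in I_{g_2} \setminus \bigcup \Sigma_{g_1} . \]
Put ${b = h_1 + a h_2}$ and ${c = h_1 + h_2}$. Then
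\[ b \equiv ac \equiv a h_2 \pmod{I_{g_1}} \qquad\text{and}\qquad b \equiv c \equiv h_1 \pmod{I_{g_2}} . \]
In particular, $b$ and $c$ are non-zero and $n_b$ is divisible by neither $g_1$ nor $g_2$. The claim gives
\[ u(b) \sim_{(g_1)} u(a)u(c) \qquad\text{and}\qquad u(b) \sim_{(g_2)} u(c) . \]
Both relations hold modulo $\fz$, so ${u(a) \sim_\fz 1}$.

Thus $u(a)$ is congruent modulo $\fz$ to a constant $\lambda_\fz$. Comparing with ${\fz \cap \fz'}$ shows that ${\lambda_\fz = \lambda_{\fz'}}$. Taking for $\fz$ the powers of $q$, we conclude that every $u_q(a)$ equals this one constant.
\end{proof}

\section{Branches}
\label{SecBranches}

In this section $A$ and $B$ are domains, with fraction fields $K$ and $L$. We first use norms to show that the maps $\sigma_\fn$ are branches of finite correspondences. We then show that there is only one branch. Two elementary facts are needed.

\begin{lemma}\label{LemIntegral}
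Let $D$ be a subring of a field $\Omega$ and let ${s_1, \ldots, s_d \in \Omega}$. If ${\prod_i f(s_i) \in D}$ for every monic ${f \in \bbZ[t]}$, then each $s_i$ is integral over $D$.
\end{lemma}
\begin{proof}
It suffices to show that any valuation ring $V$ of $\Omega$ that contains $D$ contains every $s_i$. The polynomials ${f_0 = t}$ and ${f_{m+1} = f_0 \cdots f_m + 1}$ are monic and pairwise comaximal. So an element of the residue field of $V$ is a root of at most one of them. Choose one, $f$, such that $f(s_i)$ is a unit of $V$ whenever ${s_i \in V}$. If ${s_i \notin V}$ then $f(s_i)$ has negative value. As the product lies in $V$, this does not happen.
\end{proof}

\begin{lemma}\label{LemSeparate}
For distinct maximal ideals ${\fn_1, \fn_2}$ of $B$, there is a Noether normalization $R$ with ${\fn_1 \cap R \neq \fn_2 \cap R}$.
\end{lemma}
\begin{proof}
Take any normalization ${k[t_1, \ldots, t_n]}$, an element ${b \in \fn_1 \setminus \fn_2}$ and a monic equation for $b$ over ${k[t_1, \ldots, t_n]}$. Choose a monic $f$ with ${f(t_1) \in \fn_1 \cap \fn_2}$ whose degree exceeds those of the coefficients of the equation. Put ${t = b + f(t_1)}$. Substituting ${b = t - f(t_1)}$ in the equation shows that $t_1$ is integral over ${R = k[t, t_2, \ldots, t_n]}$. So $R$ is a normalization, and ${t \in \fn_1 \setminus \fn_2}$.
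\end{proof}

Let $\fn$ be a maximal ideal of $B$, and let $O$ be the quotient of the reduced ring $\widehat{B}_\fn$ by a minimal prime. By flatness, $B$ embeds in $O$ and the map ${\tau : A \rightarrow O}$ induced by $\sigma_\fn$ is injective. By excellence, ${\Frac O}$ is separable over $L$ and over ${\tau K}$. Let ${E = B[\tau A] \subseteq O}$.

\begin{lemma}\label{LemGraph}
The ring $E$ is finite over $B$ and over ${\tau A}$. For every maximal ideal $w$ of $E$, we have ${\phi(\tau^{-1} w) = w \cap B}$.
\end{lemma}
\begin{proof}
Let $\Omega$ be an algebraically closed field containing $O$. Let $R$ be any Noether normalization of $B$ and put ${q = \fn \cap R}$. The norm of the $\Omega$-algebra ${\widehat{B}_q \otimes_{\widehat{R}_q} \Omega}$ is the product of its characters, taken with multiplicities. So Proposition~\ref{PropNorm} gives ring maps ${\tau_1 = \tau, \tau_2, \ldots, \tau_d : A \rightarrow \Omega}$ such that
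\begin{equation}\label{EqProduct}
\tau_1(a) \cdots \tau_d(a) = \nu(a) \in R
\end{equation}
for all $a$. Apply this to the elements $f(a)$ with ${f \in \bbZ[t]}$. By Lemma~\ref{LemIntegral}, each ${\tau_i(a)}$ is integral over $R$.

If $a$ is in the ground field of $A$ then $f(a)$ is zero or a unit, so ${\nu(f(a)) \in k}$. By the same lemma, $\tau(a)$ is algebraic over ${k \subseteq B}$. So $k$ and ${\tau(k)}$ generate a subfield of $O$. It embeds in the residue field, so it is finite over $k$. It follows that $E$ is finite over $B$. By symmetry, it is finite over ${\tau A}$.

Put ${\fm_1 = \tau^{-1} w}$ and ${\fn_1 = w \cap B}$, and suppose that ${\phi(\fm_1) \neq \fn_1}$. By Lemma~\ref{LemSeparate} we may choose $R$ so that ${\phi(\fm_1)}$ does not lie over ${q_1 = \fn_1 \cap R}$. Take ${a \in \fm_1}$ outside the finitely many maximal ideals of $A$ whose images under $\phi$ lie over $q_1$. Then ${\sigma_{q_1}(a)}$ is a unit, so ${\nu(a) \notin q_1}$. On the other hand, choose a prime over $w$ in the integral closure of $R$ in $\Omega$. It contains $\tau(a)$ and hence, by~\eqref{EqProduct}, it contains $\nu(a)$. So ${\nu(a) \in q_1}$, a contradiction.
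\end{proof}

\begin{proposition}\label{PropReduced}
If $A$ and $B$ are domains then $\phi$ is algebraic.
\end{proposition}
\begin{proof}
Fix an algebraic closure $\overline{L}$ of $L$. A {\em branch} is a map ${A \rightarrow \overline{L}}$ obtained, for some choice of $\fn$ and $O$, by composing $\tau$ with an $L$-embedding of ${\Frac E}$ in $\overline{L}$. We show that any two branches ${\rho, \rho'}$ are equal.

The field ${M = L(\rho A, \rho' A)}$ is finite and separable over $L$, and hence over ${L(\rho A)}$. So it is finite and separable over ${\rho K}$, and likewise over ${\rho' K}$. Let $T$ be the integral closure of $B$ in $M$. By Lemma~\ref{LemGraph}, the maps ${\rho, \rho' : A \rightarrow T}$ are finite, and ${\rho^{-1} w = \phi^{-1}(w \cap B) = \rho'^{-1} w}$ for every maximal ideal $w$ of $T$. Therefore ${\rho(z)T}$ and ${\rho'(z)T}$ have the same radical, for each ${z \in A}$.

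Both maps are generically étale. Choose $w$ such that both are étale at $w$ and $T_w$ is regular, and put ${\fm = \rho^{-1} w}$. Then $A_\fm$ is regular of dimension $n$, hence factorial. If ${z \in A}$ is prime in $A_\fm$ then ${\rho(z) T_w}$ and ${\rho'(z) T_w}$ are radical ideals, by étaleness, so they are equal. By factoriality they are equal for every $z$. Corollary~\ref{CorRigid} now gives ${\rho = \rho'}$.

Let $\theta$ be the unique branch. Each ${\Frac E}$ is separable over $L$ and has only one $L$-embedding in $\overline{L}$, so it equals $L$. Thus ${\theta(A) \subseteq L}$ and ${\tau = \theta}$ for every choice of $\fn$ and $O$. Write ${\theta(a) = b/c}$ with ${b, c \in B}$. Then ${c\,\sigma_\fn(a) - b}$ lies in every minimal prime of $\widehat{B}_\fn$, so it is zero. As this holds for all $\fn$, we have ${b \in cB}$. Since $c$ is a nonzerodivisor on $\widehat{B}_\fn$, the family ${(\sigma_\fn(a))_\fn}$ comes from ${b/c \in B}$.
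\end{proof}

\section{Nilpotents}
\label{SecNilpotents}

We now allow $A$ and $B$ to have nilpotents. Norms do not detect these, so we restrict to curves instead. Say that ${s \in \prod_\fn \widehat{B}_\fn}$ is {\em regular on curves} if, for every ideal $J$ with ${\dim B/J \leq 1}$, there is a ${b \in B}$ such that ${s_\fn \equiv b}$ modulo ${J\widehat{B}_\fn}$ for all $\fn$.

\begin{lemma}\label{LemCurves}
If ${n \geq 3}$ then ${(\sigma_\fn(a))_\fn}$ is regular on curves, for every ${a \in A}$.
\end{lemma}
\begin{proof}
Let $J$ be proper with ${\dim B/J \leq 1}$. The ideal ${\phi^{-1} J}$ has height at least $2$, so it contains a regular sequence $x, y$. The question is local on ${\Spec B/J}$. So we may pass to a principal open of ${\Spec B}$ on which the images under $\phi$ of the principal ideals of ${x, y, x+y, x+ay}$ have generators ${z_1, \ldots, z_4}$. There we have ${z_3 = \alpha z_1 + \beta z_2}$ and ${z_4 = \gamma z_1 + \delta z_2}$ for some regular functions ${\alpha, \beta, \gamma, \delta}$.

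For each ${\fn \supseteq J}$ in this open, apply Lemma~\ref{LemCross} to the regular sequence ${\sigma_\fn(x), \sigma_\fn(y)}$, which lies in ${J\widehat{B}_\fn}$. It shows that ${\beta\gamma \notin \fn}$ and that ${\sigma_\fn(a) \equiv \alpha\delta/(\beta\gamma)}$ modulo ${J \widehat{B}_\fn}$.
\end{proof}

The next lemma rests on the algebraic Hartogs theorem of Palais \cite{Palais}, whose short proof we include.

\begin{lemma}\label{LemHartogs}
If $k$ is uncountable, every $s$ that is regular on curves comes from an element of $B$.
\end{lemma}
\begin{proof}
The module $B$ is a direct summand of a finite free module over a Noether normalization $R$, and the coordinates of $s$ are regular on curves. So we may assume that ${B = R}$.

The values of $s$ at rational points define a function ${f : k^n \rightarrow k}$ that is polynomial in each variable separately. Such a function is polynomial, by induction on $n$. Indeed, as $k$ is uncountable, there is an $e$ for which the set of ${v \in k^{n-1}}$ with ${\deg f(v,-) \leq e}$ is Zariski dense. Interpolating the polynomials ${f(-,c)}$ at ${e+1}$ values of $c$, we get a polynomial that agrees with $f$ for those $v$. By density, it agrees with $f$ on every ${k^{n-1} \times \{c\}}$.

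Subtracting this polynomial, we may assume that $s$ has value zero at all rational points. Then $s$ restricts to zero on every line. So, at a rational point $q_0$, the power series $s_{q_0}$ vanishes along every line through $q_0$, and hence it is zero.

Let $q$ be any closed point, and let $\fp$ be the prime of an irreducible curve through $q$ and $q_0$. For each $m$ there is an ${r \in R}$ congruent to $s$ modulo the symbolic power $\fp^{(m)}$. Looking at $q_0$, we find ${r \in \fp^{(m)}\widehat{R}_{q_0} \cap R = \fp^{(m)}}$. So ${s_q \in \fp^{(m)}\widehat{R}_q}$. In a regular local ring, the $m$-th symbolic power of a prime is contained in the $m$-th power of the maximal ideal \cite[(38.3)]{Nagata}. Hence ${s_q = 0}$.
\end{proof}

The two lemmas together give the following.

\begin{proposition}\label{PropNilpotent}
If $k$ is uncountable and ${n \geq 3}$ then $\phi$ is algebraic.
\end{proposition}

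\section{Reconstruction}
\label{SecReconstruction}

It remains to remove the assumptions that the schemes are affine, irreducible and Cohen--Macaulay. Recall the hypotheses (A) and (B) from the introduction.

\begin{proposition}\label{PropExtension}
Let $\phi$ be a formal correspondence from $X$ to $Y$. If $X$ satisfies {\rm (A)} or {\rm (B)} then the homeomorphism $\phi$ underlies an isomorphism of schemes.
\end{proposition}
\begin{proof}
By primary decomposition \cite[3.2.6]{EGA}, $X$ is the scheme-theoretic union of finitely many irreducible closed subschemes $X_i$ without embedded points, supported on its associated components. Under (A), these are the reduced irreducible components. By Lemma~\ref{LemFormal}, the ${Y_i = \phi X_i}$ form a decomposition of $Y$ of the same kind.

Let $U_i$ be the Cohen--Macaulay locus of $X_i$. It is open, and its complement in $X_i$ has codimension at least $2$. The Cohen--Macaulay locus of $Y_i$ is ${\phi U_i}$. Cover $U_i$ by affine opens with affine images and apply Proposition~\ref{PropReduced} or~\ref{PropNilpotent}. The resulting isomorphisms are determined by the maps $\sigma_\fn$, so they glue. We obtain isomorphisms ${U_i \cong \phi U_i}$ that induce $\phi$ on closed subschemes.

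Let ${j_i : U_i \rightarrow X}$ be the inclusion and put ${\calT = \prod_i (j_i)_* \calO_{U_i}}$. On an affine open of $X_i$, the $i$-th factor is the double dual of the coordinate ring as a module over a Noether normalization. So $\calT$ is a coherent $\calO_X$-algebra, of depth at least $2$ at every closed point, and it contains $\calO_X$. Identify the spaces of $X$ and $Y$ by means of $\phi$. The isomorphisms above then identify $\calT$ with the corresponding sheaf on $Y$. Thus $\calO_X$ and $\calO_Y$ are both subsheaves of $\calT$, and it is enough to show that they have the same stalk at each closed point $p$.

Let ${A, B \subseteq T}$ be the three stalks at $p$. The ring $T$ is finite over both $A$ and $B$. Let ${z \in A}$ be a nonzerodivisor on $T$, and let $z'$ generate ${\phi(zA) \subseteq B}$. Near $p$, the sections $z$ and $z'$ generate the same ideal on each $U_i$, and $z$ is a nonzerodivisor there. So $z'$ is a multiple of $z$ by a unit of $T$.

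Now let ${a \in A}$, and let ${x, y \in \fm}$ be a $T$-regular sequence. The four elements ${x, y, x+y, x+ay}$ are nonzerodivisors on $T$. Let ${z_1, \ldots, z_4}$ generate the images of their principal ideals under $\phi$. Then ${z_3, z_4 \in z_1 B + z_2 B}$, so Lemma~\ref{LemCross} applies in $T$ with ${\alpha, \beta, \gamma, \delta \in B}$. An element of $B$ that is a unit in $T$ is a unit in $B$. Hence ${a \in B + (x,y)T}$.

Replacing $x, y$ by high powers, we get ${a \in B + \fn^m T}$ for all $m$. Krull's intersection theorem for the finite $B$-module ${T/B}$ gives ${a \in B}$. So ${A \subseteq B}$ and, by symmetry, ${A = B}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{ThmMain}
Let $X$ and $Y$ be schemes of finite type over a field $k$. Assume that either
\begin{itemize}
\item[{\rm (A)}] $X$ is reduced and its irreducible components have dimension at least $2$, or
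\item[{\rm (B)}] $k$ is uncountable and the associated components of $X$ have dimension at least $3$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item The toposes $\rmP X$ and $\rmP Y$ are equivalent.
\item The toposes $\rmD X$ and $\rmD Y$ are equivalent.
\item The lattices of closed subschemes of $X$ and $Y$ are isomorphic.
\item $X$ and $Y$ are isomorphic as schemes.
\end{enumerate}
\end{theorem}
\begin{proof}
A figure of $X$ is just a connected affine scheme with a map of finite type to $X$. So ${\calC/X}$ does not depend on the structure map of $X$, and the fourth item implies all the others. The first implies the second by Lemma~\ref{LemPimpliesD}. By that lemma and Proposition~\ref{PropFormal}, each of the second and third items gives a formal correspondence. Proposition~\ref{PropExtension} then gives the fourth.
\end{proof}

In the Cohen--Macaulay case, Propositions~\ref{PropFormal} and~\ref{PropReduced} and Corollary~\ref{CorRigid} say more.

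\begin{corollary}
Let $A$ and $B$ be finitely generated Cohen--Macaulay domains of dimension at least $2$ over a field. Every lattice isomorphism ${\Id A \cong \Id B}$ is induced by a unique ring isomorphism. In particular, for every field $k$ and every ${n \geq 2}$, the ring ${k[t_1, \ldots, t_n]}$ has the same automorphism group as its lattice of ideals.
\end{corollary}

\section{Levels}
\label{SecLevels}

Every full subcategory of $\calC$ induces a level of $\Psh{\calC}$ \cite[A4.5.2]{Elephant}. The objects of the subcategory belong to that level. If an object of $\calC$ belongs to it then its identity factors through the subcategory, because the counit is epic. This shows that no proof of the conjecture can avoid reconstruction.

\begin{lemma}\label{LemSameLevels}
Two connected affine schemes belong to the same levels of $\Psh{\calC}$ if and only if they are isomorphic over $k$.
\end{lemma}
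\begin{proof}
If $X$ and $Y$ belong to the same levels then each is a retract of the other. So there are closed immersions ${X \rightarrow Y \rightarrow X}$ over $k$. A surjective endomorphism of a Noetherian ring is bijective, so both are isomorphisms. The converse is trivial.
\end{proof}

For ${\alpha \in \Aut k}$, let $X^\alpha$ be the scheme $X$ with its structure map composed with ${\Spec \alpha}$. This operation is an automorphism of $\Psh{\calC}$, so it permutes the levels.

\begin{corollary}[Lawvere's conjecture]\label{CorLawvere}
Let $X$ and $Y$ be schemes of finite type over $k$ such that ${\rmP X \simeq \rmP Y}$ or ${\rmD X \simeq \rmD Y}$.
\begin{enumerate}
\item $X$ and $Y$ have the same Krull dimension.
\item If $k$ is a prime field and $X$ satisfies {\rm (A)}, then $X$ and $Y$ belong to the same levels.
\item If $k$ is algebraically closed and $X$ is connected and satisfies {\rm (A)}, then ${Y \cong X^\alpha}$ over $k$ for some ${\alpha \in \Aut k}$. In particular, $X$ and $Y$ belong to the same ${\Aut k}$-invariant levels.
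\end{enumerate}
\end{corollary}
\begin{proof}
The first item follows from Lemmas~\ref{LemPimpliesD} and~\ref{LemFormal} and Proposition~\ref{PropFormal}. The second follows from Theorem~\ref{ThmMain}, because every map of schemes over a prime field respects that field.

For the third, it suffices to show that $k$ is the union of the subfields of $\calO(X)$, since then any isomorphism of schemes preserves $k$. Let ${f \in \calO(X) \setminus k}$. As $X$ is connected and reduced, $f$ is non-constant on some component, so it takes all but finitely many values. One of these values is algebraic over the prime field, with minimal polynomial $h$, say. Then $h(f)$ is neither zero nor a unit, so $f$ lies in no subfield.
\end{proof}

The third item is sharp in two ways. In the following examples ${k = \bbC}$ and ${X_\lambda = \bbA^1 \setminus \{0, 1, \lambda\}}$. Recall that ${X_\lambda \cong X_\mu}$ over $\bbC$ only if $\mu$ is one of the six cross-ratios associated with $\lambda$.

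\begin{example}[The automorphism is needed]
Let $\lambda$ and $\mu$ be algebraically independent. The surfaces ${X_\lambda \times \bbA^1}$ and ${X_\mu \times \bbA^1}$ are conjugate, so their petit toposes are equivalent. Every map from $\bbA^1$ to either curve is constant, so an isomorphism of the surfaces over $\bbC$ would induce one of the curves. By Lemma~\ref{LemSameLevels}, the surfaces do not belong to the same levels.
\end{example}

\begin{example}[Curves must be excluded]
We show that ${\rmP X_\lambda \simeq \rmP X_\mu}$ for all ${\lambda, \mu \neq 0, 1}$. Let $G$ be the absolute Galois group of ${\bbC(t)}$. By Douady's theorem \cite{Douady}, with the basis constructed in its proof (see \cite[Section~3.4]{Szamuely}), $G$ is the free profinite group on a family ${(\gamma_x)_{x \in \bbC}}$ in which $\gamma_x$ topologically generates an inertia group at $x$. So every permutation of $\bbC$ induces an automorphism of $G$ that permutes the $\gamma_x$ accordingly.

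Let $X$ be a non-empty open of $\bbA^1$. An unramified figure of $X$ is locally a closed subscheme of an étale $X$-scheme. Being connected, it is either étale or a finite subscheme of $X$ supported at one point. An étale figure amounts to a finite transitive continuous $G$-set $S$ together with a cofinite subset of ${\coprod_{x \in X(\bbC)} S^{\gamma_x}}$, namely its set of closed points. Maps between étale figures are the equivariant maps that preserve these subsets. A map from a finite figure at $x$ to an étale figure is a closed point over $x$.

Thus $\calU_X$ depends only on $G$ and the family ${(\gamma_x)_{x \in X(\bbC)}}$. The transposition of $\lambda$ and $\mu$ therefore gives ${\rmP X_\lambda \simeq \rmP X_\mu}$, and hence ${\rmD X_\lambda \simeq \rmD X_\mu}$. But the level induced by $X_2$ is invariant under ${\Aut \bbC}$, and $X_\mu$ does not belong to it when $\mu$ is transcendental.
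\end{example}

Among non-reduced schemes, our arguments leave open the case of surfaces and the case of countable fields. They also say nothing about objects of $\Psh{\calC}$ that are not schemes. The Gaeta toposes of rigs proposed at the end of \cite{Menni24} would need a different local theory, since Section~\ref{SecLocal} depends on linear algebra over local rings.

\end{document}
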